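# An elementary proof of the reverse Brunn–Minkowski inequality for p-convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Bastero, Bernués and Peña that extends Milman's reverse Brunn–Minkowski inequality to non-convex bodies. We start with a large ellipsoid containing the body and repeatedly halve its size. The portions of the body lost along the way are controlled by a geometric series. The proof uses only the change-of-variables formula, Markov's inequality, the variance of a sample mean and Fubini's theorem. Milman's theorem is obtained as a special case.

## 1. Introduction

A *body* is a compact subset of $\mathbb R^n$ with non-empty interior. We write $|A|$ for Lebesgue measure and put
$$v(A)=|A|^{1/n}.$$
The Euclidean unit ball is $B$. An *ellipsoid* is an invertible affine image of $B$, with any centre.

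Let $0<p\le1$. A body $K$ is *$p$-convex* if $sx+ty\in K$ whenever $x,y\in K$, $s,t\ge0$ and $s^p+t^p\le1$. No symmetry is assumed. The unit ball of a $q$-norm is $p$-convex whenever $p\le q\le 1$. By induction, a $p$-convex body satisfies
$$t_1K+\dots+t_kK\subset tK\qquad\text{if } t,t_i\ge0 \text{ and } t_1^p+\dots+t_k^p\le t^p. \tag{1}$$

Following [BBP], for a body $A$ let $p(A)$ be the supremum of those $q\in(0,1]$ for which some volume-preserving affine image of $A$ lies in the unit ball $K$ of a $q$-norm with $v(K)\le 8^{1/q}v(A)$. The main theorem of [BBP] is the following.

**Theorem 1.** *For every $0<p\le1$ there is a constant $C(p)$ with the following property. For every $n$ and all bodies $A_1,A_2\subset\mathbb R^n$ with $p(A_1),p(A_2)\ge p$, there is a volume-preserving affine map $T$ such that*
$$|T(A_1)+A_2|^{1/n}\le C(p)\big(|A_1|^{1/n}+|A_2|^{1/n}\big).$$

We prove it with $C(p)\le (C/p)^{1/p}$, where $C$ is an absolute constant.

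### Previous proofs

The convex case is due to V. Milman [M1]. Further proofs by Milman [M2] and Pisier [P2] also rely on the local theory of Banach spaces. The most elementary proof I know is that of Giannopoulos, Paouris and Vritsiou [GPV]. It combines Klartag's perturbation method [K] with isotropic constants, covering estimates, and the Santaló and reverse Santaló inequalities.

The convex case also follows from the slicing theorem, which now has short proofs. Klartag and Lehec [KL] use a thin-shell inequality and stochastic localization. Kipp and E. Milman [KM] use optimal transport and its regularity theory. Paouris and Pathak [PP] obtain optimal covering estimates for convex bodies by stochastic localization.

These results do not give Theorem 1 by passing to the convex hull. For the unit ball $K$ of $\ell_p^n$, the ratio $v(\operatorname{conv}K)/v(K)$ has order $n^{1/p-1}$.

The proof in [BBP] starts from Pisier's theorem on regular ellipsoids [P2], which is stronger than the convex case. It adds real interpolation, Kalton's theorem that type greater than $1$ implies convexity, and a $p$-convex version of Carl's inequality. Litvak [L] later showed that the best constant for unit balls of $p$-norms lies between $c^{1/p}$ and $C^{\ln(2/p)/p}$, where $c,C>1$ are absolute. Our bound is of the same form as his upper bound and does not close that gap.

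### What is new

The contribution is the proof. It assumes no form of the convex case. It uses no polarity, covering numbers, interpolation or log-concavity, and it does not use the Brunn–Minkowski inequality. It rests on two statements.

* If the convex hull of a subset of an ellipsoid is small, then an ellipsoid of half the size captures much of that subset (Lemma 3). This holds for arbitrary compact sets.
* If a $p$-convex body $K$ is much smaller than an ellipsoid $E$, then so is $\operatorname{conv}(K\cap E)$ (Lemma 5).

Applying them alternately gives the following form of the existence of an $M$-ellipsoid. Throughout, set
$$m=\lceil 6/p\rceil,\qquad M=(2m)^{1/p},\qquad \rho=48^mM .$$

**Theorem 2.** *For every $p$-convex body $K\subset\mathbb R^n$ there is an ellipsoid $E$ with*
$$v(E)=\rho\, v(K)\qquad\text{and}\qquad v(K\cap E)\ge e^{-9m}\,v(K).$$

Several ideas are borrowed, although all are proved below.

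* The Jacobian computation in Lemma 3 is Klartag's [K]. He integrates over a multiple of the polar body, whose volume must then be bounded from below. We integrate over a Euclidean ball, so no such bound is needed.
* Iteration with summable losses goes back to Milman's isomorphic symmetrization [M2].
* Lemma 4 is Ruzsa's triangle inequality; see [TV, Chapter 2].
* Lemma 5 is a volume analogue of an estimate of Gordon and Kalton [GK] for the distance from a $p$-convex body to its convex hull. Its proof uses Maurey's empirical method [P1] and a telescoping product in the spirit of [AMS].

## 2. Halving an ellipsoid

**Lemma 3.** *Let $S$ be a compact subset of an ellipsoid $E$, with $|S|>0$, and let $0<\lambda\le1$. Suppose that*
$$v(\operatorname{conv}S)\le\frac{\lambda^2}{8}\,v(E).$$
*Then there is an ellipsoid $F$ with $v(F)=\tfrac12v(E)$ and $v(S\cap F)\ge e^{-3\lambda}v(S)$.*

*Proof.* The statement is affinely invariant, so assume $E=B$. For $\xi\in\mathbb R^n$ put
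$$\Lambda(\xi)=\log\int_S e^{\langle \xi,x\rangle}\,dx,$$
and let $\mu_\xi$ be the probability measure on $S$ with density $e^{\langle\xi,x\rangle-\Lambda(\xi)}$.

Differentiation under the integral sign shows that $\nabla\Lambda(\xi)$ is the mean of $\mu_\xi$ and that $\nabla^2\Lambda(\xi)$ is its covariance matrix. The mean lies in $\operatorname{conv}S$. The covariance is positive definite because $\mu_\xi$ has a density, so $\nabla\Lambda$ is injective. By the change-of-variables formula,
$$\int_{\lambda nB}\det\nabla^2\Lambda(\xi)\,d\xi\le|\operatorname{conv}S|\le\Big(\frac{\lambda^2}{8}\Big)^n|B| .$$
Hence there is $\xi\in\lambda nB$ for which $\Sigma=\nabla^2\Lambda(\xi)$ satisfies $\det\Sigma\le(\lambda/(8n))^n$.

Let $a$ be the mean of this $\mu_\xi$, and define
$$F=\{x:\ \langle\Sigma^{-1}(x-a),x-a\rangle\le 2n/\lambda\}.$$
Then
$$v(F)=\sqrt{2n/\lambda}\;(\det\Sigma)^{1/(2n)}\,v(B)\le\tfrac12v(B).$$

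The quadratic function defining $F$ has mean $n$ under $\mu_\xi$. Markov's inequality gives $\mu_\xi(F)\ge1-\lambda/2\ge e^{-\lambda}$. Since $|\langle\xi,x\rangle|\le\lambda n$ on $S$, the density of $\mu_\xi$ is at most $e^{2\lambda n}/|S|$. Therefore
$$|S\cap F|\ge e^{-2\lambda n}\mu_\xi(F)\,|S|\ge e^{-3\lambda n}|S| .$$
Finally, enlarge $F$ so that $v(F)=\frac12v(B)$. ∎

## 3. The convex hull of $K\cap E$

**Lemma 4.** *For non-empty compact sets $X,Y,Q\subset\mathbb R^n$,*
$$v(X+Y)\,v(Q)\le v(X+Q)\,v(Y-Q).$$

*Proof.* Let $z=x+y$ with $x\in X$ and $y\in Y$. Every $w\in x+Q$ satisfies $w\in X+Q$ and $z-w\in Y-Q$. So the convolution $\mathbf 1_{X+Q}*\mathbf 1_{Y-Q}$ is at least $|Q|$ on $X+Y$. Its integral over $\mathbb R^n$ is $|X+Q|\,|Y-Q|$. ∎

**Lemma 5.** *Let $K$ be a $p$-convex body and $E$ an ellipsoid with $|K\cap E|>0$. Then $L=\operatorname{conv}(K\cap E)$ satisfies*
$$\Big(\frac{v(L)}{v(E)}\Big)^m\le 6^mM\,\frac{v(K)}{v(E)} .$$

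*Proof.* After a linear map we may assume $E=x_0+B$. We will bound $v(B)$ by gradually exchanging a ball for small multiples of $K$.

*Step 1: sampling.* We claim that for every integer $R\ge1$,
$$RL\subset R^{2/p}K+B. \tag{2}$$
A point $y\in L$ is the mean of a random vector $Z$ taking finitely many values in $K\cap E$. This vector satisfies
$$\mathbb E\|Z-y\|_2^2\le\mathbb E\|Z-x_0\|_2^2\le1.$$
Take $R^2$ independent copies of $Z$ and put $W=(Z_1+\dots+Z_{R^2})/R$. Then $W\in R^{2/p}K$ by (1), and $\mathbb E\|W-Ry\|_2^2\le1$ by independence. So some value of $W$ is within distance $1$ of $Ry$, which proves (2).

*Step 2: one exchange.* Let $X$ be a non-empty compact set and let $r>0$. Apply Lemma 4 with $Y=4rB$ and $Q=r(RL+B)$. We have $Y-Q=-r(RL+5B)$, and (2) gives $Q\subset rR^{2/p}K+2rB$. Hence
$$v(X+4rB)\le\frac{v(L+5R^{-1}B)}{v(L+R^{-1}B)}\;v\big(X+rR^{2/p}K+2rB\big). \tag{3}$$

*Step 3: iteration.* For $j\ge0$ put
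$$r_j=2^{-j},\qquad R_j=5^{\lfloor j/m\rfloor},\qquad X_0=\{0\},\qquad X_{j+1}=X_j+r_jR_j^{2/p}K .$$
Since $mp\ge6$, grouping the indices in blocks of length $m$ gives
$$\sum_{j\ge0}r_j^pR_j^2\le m\sum_{i\ge0}\Big(\frac{25}{64}\Big)^i\le2m=M^p .$$
By (1), $X_j\subset MK$ for all $j$. With $i=\lfloor j/m\rfloor$, inequality (3) reads
$$v(X_j+4r_jB)\le\frac{v(L+5^{1-i}B)}{v(L+5^{-i}B)}\;v(X_{j+1}+4r_{j+1}B).$$
Chain these inequalities for $0\le j<Nm$. Each value of $i$ occurs $m$ times, and the fractions telescope:
$$v(4B)\le\Big(\frac{v(L+5B)}{v(L+5^{1-N}B)}\Big)^m\,v(MK+4r_{Nm}B).$$
The numerator is at most $6v(B)$, because $L\subset x_0+B$. The denominator is at least $v(L)$. As $N\to\infty$, the last factor tends to $Mv(K)$, because $K$ is compact. Thus
$$v(B)\le\Big(\frac{6v(B)}{v(L)}\Big)^mM\,v(K),$$
which is the assertion. ∎

## 4. Proof of Theorem 2

Choose an integer $J\ge1$ so large that the centred ball $E_J$ with $v(E_J)=2^J\rho\,v(K)$ contains $K$. We construct ellipsoids $E_{J-1},\dots,E_0$ with
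$$v(E_j)=2^j\rho\,v(K)\qquad\text{and}\qquad |K\cap E_j|>0.$$

Suppose $E_j$ is given, with $j\ge1$. Since $\rho=48^mM$, Lemma 5 yields
$$v\big(\operatorname{conv}(K\cap E_j)\big)\le\frac{\lambda_j^2}{8}\,v(E_j),\qquad\text{where }\lambda_j=2^{-j/(2m)} .$$
Lemma 3, applied to $S=K\cap E_j$, gives an ellipsoid $E_{j-1}$ with
$$v(E_{j-1})=\tfrac12v(E_j)\qquad\text{and}\qquad v(K\cap E_{j-1})\ge e^{-3\lambda_j}\,v(K\cap E_j).$$

Finally, $\sum_{j\ge1}\lambda_j\le 2m/\ln2<3m$. Hence $v(K\cap E_0)\ge e^{-9m}v(K)$, and we take $E=E_0$. ∎

## 5. Proof of Theorem 1

**$p$-convex bodies.** Let $K$ and $E$ be as in Theorem 2. Lemma 4 with $Q=K\cap E$ gives
$$v(K+E)\,v(K\cap E)\le v(K+K)\,v(E-E)\le 2^{1/p}v(K)\cdot2v(E).$$
Consequently
$$v(K+E)\le H\,v(E),\qquad\text{where } H=2^{1+1/p}e^{9m}. \tag{4}$$
Translating $E$ does not affect (4).

Now let $K_1,K_2$ be $p$-convex bodies. Choose volume-preserving linear maps $u_1,u_2$ that turn their ellipsoids into balls, of radii $r_1,r_2$. Then
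$$v(u_iK_i+r_iB)\le H\,v(r_iB)\qquad\text{and}\qquad v(r_iB)=\rho\,v(K_i).$$
Put $r=\min(r_1,r_2)$. Lemma 4 with $Q=rB$ gives
$$v(u_1K_1+u_2K_2)\le\frac{v(u_1K_1+r_1B)\,v(u_2K_2+r_2B)}{v(rB)}\le H^2\rho\,\max_i v(K_i). \tag{5}$$
Since $m\le7/p$, there is an absolute constant $C_0$ such that
$$H^2\rho=4^{1+1/p}(48e^{18})^m(2m)^{1/p}\le(C_0/p)^{1/p}.$$

**General bodies.** Suppose $p(A_1),p(A_2)\ge p$, and put $q=p/(1+p)<p$. By the definition of $p(A_i)$, there are exponents $q_i>q$, unit balls $K_i$ of $q_i$-norms, and volume-preserving affine maps $T_i$ such that
$$T_i(A_i)\subset K_i\qquad\text{and}\qquad v(K_i)\le8^{1/q_i}v(A_i)\le 8^{1/q}v(A_i).$$
Both $K_i$ are $q$-convex. Let $u_1,u_2$ be the maps given by (5), with $q$ in place of $p$. The affine map $T=(u_2T_2)^{-1}u_1T_1$ preserves volume, and
$$v\big(T(A_1)+A_2\big)=v\big(u_1T_1(A_1)+u_2T_2(A_2)\big)\le(8C_0/q)^{1/q}\max_i v(A_i).$$
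As $1/q=1+1/p$, this constant is at most $(C/p)^{1/p}$ for an absolute constant $C$. ∎

## 6. Remarks

**The convex case.** If $K$ is convex, Lemma 5 is unnecessary, since $\operatorname{conv}(K\cap E)\subset K$. Run Section 4 with $v(E_j)=8\cdot2^jv(K)$ and $\lambda_j=2^{-j/2}$. This gives an ellipsoid with $v(E)=8v(K)$ and $v(K\cap E)\ge e^{-8}v(K)$. So Milman's inequality, for convex bodies that need not be symmetric, follows from Lemmas 3 and 4 alone.

**Replacing $K$ by an ellipsoid in any sum.** It is observed in [BBP] that their ellipsoid can replace $K$ in every Minkowski sum. The same holds here. Let $D$ be the centred translate of $\rho^{-1}E$. Then $|D|=|K|$, and (4) gives $v(K+D)\le H\rho\,v(K)$. Applying Lemma 4 once with $Q=D$ and once with $Q=K$, we get
$$(H\rho)^{-1}\,v(\Delta+K)\le v(\Delta+D)\le H\rho\;v(\Delta+K)$$
for every non-empty compact set $\Delta$. The estimates for Kolmogorov and entropy numbers in [BBP, Lemma 3], an intermediate step there, are neither needed nor reproved here.
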